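# Chen–Gackstatter tori in Lorentz 4-space by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Ma proved that the Chen–Gackstatter surface has a four-parameter family of stationary deformations in $\mathbb R^4_1$. They also classified the surfaces of this type with more than four symmetries. We give short elementary proofs of both theorems. The family, previously known only implicitly, is given by a closed formula whose coefficients solve linear equations.

## 1. Introduction

Let $T=\mathbb C/\Lambda$ and $M=T\setminus\{0\}$. A *CG torus* is a complete conformal spacelike immersion $X:M\to\mathbb R^4_1$ with zero mean curvature such that:

- its Weierstrass data $\phi,\psi,dh$ (recalled in §2) are meromorphic on $T$;
- its end is regular, that is, $\phi\ne\bar\psi$ at $0$;
- $-\int K\,dA=8\pi$.

These are the standing hypotheses of [XM]. A *symmetry* is an isometry of $\mathbb R^4_1$ preserving $X(M)$. Symmetries that agree on $X(M)$ are counted once, so the classical Chen–Gackstatter surface [CG] has eight, as in [XM]. Remark 2 covers the other way of counting.

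**Theorem** (Xie–Ma [XM]).

**A.** *The Lorentz deformations $X_\zeta$, $\zeta\in\mathbb C\setminus i\mathbb R$, of the classical surface $X_1$, given by (7) below, are CG tori with symmetry group $D_4$. If $\zeta\notin\mathbb R$, then $X_\zeta$ has exactly two self-intersection points.*

**B.** *The classical surface lies in a smooth family of CG tori with four real parameters, whose Gauss maps $\phi,\psi$ both have order $1$ at the end.*

**C.** *A CG torus with more than four symmetries is one of the $X_\zeta$, up to an isometry and a dilation.*

**D.** *A CG torus whose Gauss maps have order $2$ at the end is not embedded.*

**Previous work.** The main results are B and C. In [XM], B is proved by finding the rank of a $12\times8$ Jacobian built from elliptic integrals and their derivatives. The authors note that they cannot write the family explicitly. Their proof of C has four cases and invokes Weber's theorem on period quotient maps [W] and López's classification in $\mathbb R^3$ [L]. I know of no other proofs.

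Soret and Ville [SV] reduce the analogous problem in Euclidean $\mathbb R^4$ to ten equations in eleven unknowns. They settle the square and equianharmonic tori, and find solutions on rectangular tori using computer estimates.

**What is new.** We give simpler proofs of B and C, and the explicit formula (10) for the family. It passes through every $X_\zeta$ and exists on every torus close to the square one.

We write $X$ in terms of single-valued harmonic functions, so there are no period conditions to solve. Existence then reduces to linear equations for the polar of a cubic (§4). Uniqueness reduces to comparing the eigenvalues of a rotation (§5), and uses neither [W] nor [L]. For completeness we also prove A and D. This includes the count of double points, which [XM] reads from a picture.

## 2. A normal form

Use the coordinates $W=X^1-iX^2$, $U=X^4+X^3$, $V=X^4-X^3$, in which the metric is $|dW|^2-dU\,dV$. Write $\partial=\partial/\partial z$. A harmonic map $X=(W,U,V)$ is a conformal spacelike immersion, necessarily with zero mean curvature, exactly when

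$$\partial W\,\partial\bar W=\partial U\,\partial V,\tag{1}$$

$$\lambda:=|\partial W|^2+|\partial\bar W|^2-2\operatorname{Re}\big(\partial U\,\overline{\partial V}\big)>0.\tag{2}$$

The induced metric is $\lambda|dz|^2$. The Weierstrass data of [LMWW, XM] are

$$\phi=\frac{\partial\bar W}{\partial U}=\frac{\partial V}{\partial W},\qquad \psi=\frac{\partial W}{\partial U},\qquad dh=\tfrac12\,\partial U\,dz,$$

and $\lambda=|\partial U|^2|\phi-\bar\psi|^2$.

Let $\partial X=\mathbf a z^{-N}+\cdots$ at $0$, with $\mathbf a\neq0$. The end is regular exactly when $\langle\mathbf a,\bar{\mathbf a}\rangle>0$. In that case $|z|^{2N}\lambda$ is smooth and positive near $0$. So the metric is complete if $N\ge1$, and Green's formula gives

$$-\int_M K\,dA=\frac12\int_M\Delta\log\lambda=2\pi N.$$

Thus CG tori are the harmonic maps satisfying (1) and (2) with $N=4$ and $\langle\mathbf a,\bar{\mathbf a}\rangle>0$.

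**The functions $x,y,Z$.** Let $u$ be an elliptic function whose only pole is a double pole at $0$. Since $dz,d\bar z$ form a basis of $H^1(M;\mathbb C)$, there are unique constants $s,\kappa$ such that

$$(u+s)\,dz+\kappa\,d\bar z\quad\text{is exact on }M.\tag{3}$$

Here $\kappa\ne0$, because there is no elliptic function of degree one. Put

$$x=\frac{u+s}{\kappa},\qquad y=\partial x,\qquad dZ=x\,dz+d\bar z.$$

The function $x$ is even and independent of the choice of $u$. We take the primitive $Z$ to be odd. Up to a factor, $Z$ is Eisenstein's periodic completion of the Weierstrass zeta function (see [R]). For some cubic $P$ we have

$$y^2=P(x),\qquad \partial y=\tfrac12P'(x),\qquad \partial Z=x,\qquad\partial\bar Z=1.$$

Uniqueness in (3) gives

$$(x,y,Z)(\sigma z)=(\sigma^{-2}x,\ \sigma^{-3}y,\ \sigma^{-1}Z)(z)\qquad\text{if }\sigma\Lambda=\Lambda.\tag{4}$$

Likewise, if $\bar\Lambda=\Lambda$, then $z\mapsto\bar z$ conjugates $x$, $y$ and $Z$.

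**Lemma.** *After an isometry of $\mathbb R^4_1$, every CG torus has the form*

$$W=\alpha y+\beta x+\gamma Z+\delta\bar Z,\qquad U=2\operatorname{Re}(bx+cZ),\qquad V=2\operatorname{Re}(lx+mZ),\tag{5}$$

*with complex coefficients, $\alpha\neq0$ and $(\gamma,\delta)\ne(0,0)$.*

The derivatives of (5) are

$$\begin{aligned}\partial W&=\tfrac{\alpha}{2}P'(x)+\beta y+\gamma x+\delta,&\qquad \partial U&=by+cx+\bar c,\\ \partial\bar W&=\bar\delta x+\bar\gamma,&\partial V&=ly+mx+\bar m.\end{aligned}$$

*Proof.* The vector $\mathbf a$ is null and $\langle\mathbf a,\bar{\mathbf a}\rangle>0$. Hence a Lorentz transformation makes it a multiple of $(1,i,0,0)$, which is the normalization used in [XM, SV]. Then $\partial W$ has a pole of order $4$, and $\partial U,\partial V$ have poles of order at most $3$. By (1), $\partial\bar W$ has a pole of order at most $2$.

The functions $1,x,y,\partial y$ form a basis of the elliptic functions whose only pole is at $0$ and has order at most $4$. Choose $\gamma,\delta$ with $\partial\bar W=\bar\delta x+\bar\gamma$. Then $W-\gamma Z-\delta\bar Z$ is elliptic with a triple pole, so it equals $\alpha y+\beta x$ plus a constant, with $\alpha\ne0$.

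Choose $b,c$ so that $\partial U-by-cx$ is constant. Then $U-2\operatorname{Re}(bx+cZ)$ is real-affine and periodic, hence constant. The same argument applies to $V$. A translation removes the constants.

Finally, suppose $\gamma=\delta=0$. By (1), $\partial U$ or $\partial V$ vanishes identically, so $\lambda=|\partial W|^2$. This contradicts (2), since the nonconstant elliptic function $\partial W$ has a zero. ∎

## 3. The square torus

Let $E_\varepsilon$ be the curve $v^2=u^3+\varepsilon u^2-u$, with $dz=du/v$ and with $z=0$ at infinity. As $\varepsilon$ ranges over a neighbourhood of $0\in\mathbb C$, we obtain all tori close to the square torus $E_0$. The constants $s,\kappa$ solve the nonsingular linear system obtained by integrating (3) over two generating cycles. So they, and the coefficients of $P$, are real-analytic in $\varepsilon$.

On $E_0$ the rotation $z\mapsto iz$ sends $u$ to $-u$, so $s=0$ by (4). Write $r$ for the value of $\kappa$ on $E_0$. Integrating (3) over the real cycle above $-1\le u\le0$ gives

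$$r=\int_0^1\frac{\xi\,d\xi}{\sqrt{\xi(1-\xi)(1+\xi)}}\ \bigg/\int_0^1\frac{d\xi}{\sqrt{\xi(1-\xi)(1+\xi)}}.$$

This is a weighted mean of $\xi$. For $\xi<\frac12$ the weight is larger at $\xi$ than at $1-\xi$. Therefore

$$0<r<\tfrac12,\qquad\text{and so}\qquad 3r^2<1.\tag{6}$$

On $E_0$ we have $x=u/r$, $y=v/r$ and $P=rx^3-x/r$. Put $\rho=\sqrt{3r/2}$, and for $\zeta\ne0$ define $X_\zeta$ by

$$W=\bar Z-ry,\qquad U=2\rho\operatorname{Re}(\zeta x),\qquad V=-2\rho\operatorname{Re}(x/\zeta).\tag{7}$$

Then $\partial W=\frac32(1-u^2)$ and $\partial\bar W=u/r$. Both sides of (1) equal $-\rho^2y^2$, and

$$\lambda=\big(|\partial W|-|\partial\bar W|\big)^2+4\rho^2|y|^2\cos^2(\arg\zeta).$$

Where $y=0$, exactly one of $\partial W,\partial\bar W$ vanishes, so the first term is positive there. On the other hand, the first term vanishes for some $u\in(0,1)$. Hence $X_\zeta$ is a CG torus if and only if $\zeta\notin i\mathbb R$.

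Its data are $\phi=G/\zeta$, $\psi=-1/(\zeta G)$ and $dh=\frac{\rho}{2r}\zeta\,du$, where $G=u/(\rho v)$. Up to scale, these define the classical surface ($\zeta=1$) and the Lorentz deformations of [XM].

The maps $z\mapsto iz$ and $z\mapsto\bar z$ send $(W,U,V)$ to

$$(iW,-U,-V)\qquad\text{and}\qquad(\bar W,-|\zeta|^2V,-|\zeta|^{-2}U).$$

Both are ambient isometries. So the whole group $D_4$ of conformal and anticonformal automorphisms of $M$ acts by symmetries.

## 4. Proof of B

Call a polynomial $qx^2+q'x+\bar q$ *Hermitian* if $q'$ is real. Every product $(cx+\bar c)(mx+\bar m)$ is Hermitian. We need one observation.

$(*)$ *A Hermitian polynomial vanishing at a point $x_0$ with $|x_0|<1$ is a real multiple of $(x-x_0)(1-\bar x_0x)$.*

Indeed, this product is Hermitian with middle coefficient $1+|x_0|^2$. Subtracting a real multiple of it leaves some $qx^2+\bar q$, which vanishes at $x_0$ only if $q=0$.

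Fix $\zeta_0\notin i\mathbb R$. We work on $E_\varepsilon$, with $(\varepsilon,\zeta)$ near $(0,\zeta_0)$.

**Step 1: a Hermitian polar.** Write $P=p_3x^3+p_2x^2+p_1x+p_0$. For $k,x_0\in\mathbb C$ and $n=kx_0$, consider

$$Q:=k\Big(P-\tfrac13(x-x_0)P'\Big)=\tfrac13\Big[(p_2k+3p_3n)x^2+2(p_1k+p_2n)x+(3p_0k+p_1n)\Big].$$

This is a multiple of the polar of $P$ with respect to $x_0$. It is Hermitian with middle coefficient $1$ exactly when

$$p_1k+p_2n=\tfrac32,\qquad 3p_0k+p_1n=\overline{p_2k+3p_3n}.\tag{8}$$

These equations are real-linear in $(k,n)$. At $\varepsilon=0$ they read $k=-\rho^2$ and $n+3r^2\bar n=0$, a nonsingular system by (6). So for small $\varepsilon$ they have a unique solution, which is real-analytic in $\varepsilon$. It has $k$ near $-\rho^2$ and $x_0=n/k$ near $0$.

**Step 2: the formula.** Let $w$ be a square root of $P(x_0)$. Put $b=\rho\zeta$ and $l=k/b$. Since $|x_0|<1$, there are unique $c,m$ such that $C=cx+\bar c$ and $D=mx+\bar m$ satisfy

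$$C(x_0)=-bw,\qquad D(x_0)=lw.\tag{9}$$

The linear polynomial $bD+lC$ vanishes at $x_0$, so it equals $(bm+lc)(x-x_0)$. The Hermitian polynomial $Q+CD$ takes the value $kw^2-blw^2=0$ at $x_0$. By $(*)$,

$$Q+CD=t(x-x_0)(1-\bar x_0x),\qquad t=\frac{1+2\operatorname{Re}(c\bar m)}{1+|x_0|^2}.$$

As $\varepsilon\to0$ we have $w,c,m\to0$, so $t$ is near $1$. Define

$$\boxed{\begin{gathered}W=\frac{\frac23ky+(bm+lc)x}{\sqrt t}+\sqrt t\,\big(\bar Z-\bar x_0Z\big),\\ U=2\operatorname{Re}(bx+cZ),\qquad V=2\operatorname{Re}(lx+mZ).\end{gathered}}\tag{10}$$

This is a single-valued harmonic map, equal to $X_\zeta$ when $\varepsilon=0$. It satisfies (1), because

$$\begin{aligned}\partial U\,\partial V&=(by+C)(ly+D)=kP+CD+(bD+lC)y\\&=(x-x_0)\Big[\tfrac k3P'+t(1-\bar x_0x)+(bm+lc)y\Big]=\partial\bar W\,\partial W.\end{aligned}$$

**Step 3: regularity.** The poles of $\partial W,\partial U,\partial V,\partial\bar W$ have orders $4,3,3,2$. So $N=4$, the end is regular, and both Gauss maps have order $1$ there.

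As $|x|\to\infty$ we have $\lambda=t^{-1}|kp_3|^2|x|^4+O(|x|^{7/2})$, uniformly in the parameters. Hence any zeros of $\lambda$ lie in a fixed bounded set of points $(x,y)\in\mathbb C^2$. Moreover, $\lambda$ is a polynomial in $x,y,\bar x,\bar y$ whose coefficients tend to those for $X_{\zeta_0}$ as $(\varepsilon,\zeta)\to(0,\zeta_0)$.

If $\lambda$ had zeros for parameters arbitrarily near $(0,\zeta_0)$, they would accumulate at a zero of the metric of $X_{\zeta_0}$. There is none, so (2) holds near $(0,\zeta_0)$.

Thus (10) is a CG torus for all $(\varepsilon,\zeta)$ near $(0,\zeta_0)$. We now have four real parameters. It remains only to make the family smooth where the square root $w$ branches.

**Step 4: smoothness at $w=0$.** We show that $\varepsilon\mapsto\nu:=P(x_0)$ is a local diffeomorphism at $0$. Write $\approx$ for equality up to $O(|\varepsilon|^2)$.

On a fixed cycle let $\omega(\varepsilon)=\oint du/v$ and $\eta(\varepsilon)=\oint u\,du/v$. Differentiate under the integral sign, and use the following identities on $E_0$:

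$$d\Big(\frac{u^2}v\Big)=\frac{u\,du}{2v}-\frac{u^2du}{v^3},\qquad d\Big(\frac uv\Big)=\frac{du}{2v}-\frac{u^3du}{v^3}.$$

We get $\omega\approx\omega_0-\varepsilon\eta_0/4$ and $\eta\approx\eta_0-\varepsilon\omega_0/4$, where $\eta_0=-r\bar\omega_0$. By (3), $\eta+s\omega+\kappa\bar\omega=0$ on every cycle. Comparing the coefficients of $\omega_0$ and $\bar\omega_0$ gives $s\approx(\varepsilon-r^2\bar\varepsilon)/4$ and $\kappa\approx r$. Substituting $u=\kappa x-s$ and $v=\kappa y$ in the equation of $E_\varepsilon$ gives

$$P\approx rx^3+(\varepsilon-3s)x^2-\frac xr+\frac s{r^2},\qquad \nu\approx\frac s{r^2}-\frac{x_0}r.$$

The second equation of (8) becomes $3s/r^2-x_0/r\approx\bar\varepsilon-3\bar s+3r\bar x_0$, that is,

$$2r^2(\nu+3r^2\bar\nu)\approx3r^2\bar\varepsilon-\varepsilon.$$

By (6), both sides are invertible real-linear expressions. So the equation $\nu(\varepsilon)=w^2$ determines $\varepsilon$ as a real-analytic function of $w$. Hence (10) is real-analytic in $(w,\zeta)$ on a neighbourhood of $(0,\zeta_0)$ in $\mathbb C^2$.

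The four real parameters are independent, since the coefficients of (10) recover them by $\zeta=b/\rho$ and $w=-C(x_0)/b$. Taking $\zeta_0=1$ proves B. ∎

**Remark 1.** Up to isometries and dilations, (10) contains all nearby solutions, so it is the family of [XM]. To see this, let (5) satisfy (1), with $\varepsilon$ small and coefficients near those of $X_{\zeta_0}$. After a rotation, $\partial\bar W=\delta(x-x_0)$ with $\delta>0$. Put $k=bl$ and $w=-C(x_0)/b$.

The odd and even parts of (1), evaluated at $x_0$, give (9) and $w^2=P(x_0)$. The terms in $xy$ and $x^3$ give $\beta\delta=bm+lc$ and $\alpha\delta=2k/3$. The even part then reads $Q=\delta^2(x-x_0)(1-\bar x_0x)-CD$. So $Q$ is Hermitian, and a dilation gives (8). Here, as in [XM], varying $|\zeta|$ applies a Lorentz boost.

## 5. Proof of C

Let $X$ be a CG torus in the form (5). Its symmetries lift to isometries of $M$, for the following standard reason. Since $X$ is a proper real-analytic immersion, $M$ is a finite unbranched cover of the surface formed by the local sheets of $X(M)$. Symmetries act on that surface, and the cover is trivial because $\chi(M)=-1$.

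An isometry of $M$ extends over the puncture, so it is $z\mapsto\sigma z$ or $z\mapsto\sigma\bar z$. If there are more than four symmetries, at least three preserve orientation. Hence some ambient isometry $g$ satisfies $g(X(z))=X(\sigma z)$ with $\sigma^2\ne1$.

Comparing leading terms at the end shows that the linear part of $g$ sends $\mathbf a$ to $\sigma^{-3}\mathbf a$. Since $W$ is a multiple of $\langle X,\bar{\mathbf a}\rangle$, it follows that $W(\sigma z)=\sigma^{-3}W(z)+\text{const}$. The functions $1,y,x,Z,\bar Z$ are linearly independent, as their singularities show. So (4) gives

$$\beta(\sigma-1)=\gamma(\sigma^2-1)=\delta(\sigma^4-1)=0.$$

Thus $\beta=\gamma=0$. By the Lemma $\delta\ne0$, so $\sigma=\pm i$ and the torus is square.

Rescale $z$ so that $T=E_0$. This only multiplies $x,y,Z$ by constants. After an ambient rotation and dilation, $\delta=1$. Equation (1) is now

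$$x\big(\tfrac\alpha2P'+1\big)=(by+cx+\bar c)(ly+mx+\bar m),\qquad y^2=P=rx^3-x/r.$$

Compare coefficients.

- The $x^3$ terms give $bl=\frac32\alpha\neq0$.
- The constant and $xy$ terms give $cm=0$ and $bm+lc=0$. Hence $c=m=0$.
- The $x$ terms then give $1-\alpha/(2r)=-bl/r$. Hence $\alpha=-r$ and $bl=-\rho^2$.

This is (7) with $\zeta=b/\rho$, and $\zeta\notin i\mathbb R$ by §3. ∎

**Remark 2.** Statement C remains true if ambient isometries that agree on $X(M)$ are counted separately. The count changes only when $X(M)$ lies in a hyperplane. By the pole orders, the equation of that hyperplane involves only $U$ and $V$. Neither is constant, by (1) and the Lemma. So after a boost, $\partial V=\pm\partial U$.

The plus sign gives $\lambda=(|\partial W|-|\partial\bar W|)^2$. This is impossible, since the nonconstant elliptic function $\partial W-\partial\bar W$ has a zero. The minus sign gives a minimal surface in Euclidean $\mathbb R^3$. That case is classical and needs no symmetry: the only complete orientable minimal surface of genus one and total curvature $8\pi$ in $\mathbb R^3$ is the Chen–Gackstatter surface [L].

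## 6. Self-intersections

**End of the proof of A.** Symmetries lift to $M$, so §3 shows that the symmetry group of $X_\zeta$ is exactly $D_4$.

Let $\zeta\notin\mathbb R\cup i\mathbb R$. Then $(U,V)$ in (7) determines $x$, and hence $z$ up to sign. Since $W$ is odd, the self-intersections are the pairs $\{z,-z\}$ with $z\ne-z$ and $W(z)=0$. Oddness also gives $W=0$ at the half-periods $u=0,\pm1$.

By symmetry it suffices to find the zeros of $W$ over the closed first quadrant of the $u$-plane. There put $f=\sqrt{1/u-u}$, with $-\pi/2\le\arg f\le0$, and take $v=iuf$. The harmonic function $F=iW$ satisfies

$$dF=\tfrac32f\,du-\tfrac1r\,\overline{du/f},\qquad F(0)=F(1)=0.$$

On the boundary of the quadrant it behaves as follows.

- On $(0,1)$, $f$ is positive and decreasing. So $F$ is real and strictly concave, hence positive.
- On the positive imaginary axis, $\arg f=-\pi/4$. Both terms of $dF$ have argument $\pi/4$, so $\operatorname{Re}F>0$.
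- On $(1,\infty)$, $f=-i|f|$. So $iF$ is real, with derivative $\frac32|f|-1/(r|f|)$ increasing from $-\infty$ to $+\infty$. Hence $F$ has exactly one zero $u_*>1$.

Thus $\operatorname{Re}F\ge0$ on the boundary. Since $F=O(|u|^{3/2})$ and $3/2<2$, the Phragmén–Lindelöf principle and the strong maximum principle give $\operatorname{Re}F>0$ inside the quadrant. So there are exactly two self-intersection points, lying over $u=\pm u_*$. ∎

**Proof of D.** This is Kusner's argument, as in [XM]. If the Gauss maps have order $2$ at the end, then $b=l=0$ in (5). The odd part of (1) gives $\beta y\,\partial\bar W=0$, so $\beta=0$. Hence $X$ is odd and sends all three half-periods to the origin. ∎

## References

[CG] C. C. Chen and F. Gackstatter, *Elliptische und hyperelliptische Funktionen und vollständige Minimalflächen vom Enneperschen Typ*, Math. Ann. 259 (1982), 359–369.

[L] F. J. López, *The classification of complete minimal surfaces with total curvature greater than $-12\pi$*, Trans. Amer. Math. Soc. 334 (1992), 49–74.

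[LMWW] Z. Liu, X. Ma, C. Wang and P. Wang, *Global geometry and topology of spacelike stationary surfaces in the 4-dimensional Lorentz space*, arXiv:1103.4700.

[R] L. Rolen, *A new construction of Eisenstein's completion of the Weierstrass zeta function*, Proc. Amer. Math. Soc. 144 (2016), 1453–1456.

[SV] M. Soret and M. Ville, *Minimal tori in $\mathbb R^4$*, arXiv:2507.12914.

[W] M. Weber, *Period quotient maps of meromorphic 1-forms and minimal surfaces on tori*, J. Geom. Anal. 12 (2002), 325–354.

[XM] Z. Xie and X. Ma, *Chen–Gackstatter type surfaces in $\mathbb R^4_1$: deformation, symmetry, and embeddedness*, arXiv:1212.6802.
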